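\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1}. (#2)\ }

\begin{document}

\title[Nonlinear elasticity with random rigid inclusions]{Flattening on sparse sets and homogenization of nonlinear elasticity with rigid inclusions below the percolation threshold}
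\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a nonlinearly elastic matrix containing rigid balls placed by a Poisson process in $\R^d$, $d\ge2$. The balls may overlap or come arbitrarily close. For bounded radii we show that, at every intensity below the percolation threshold, the energy $\Gamma$-converges almost surely to a deterministic integral functional with the same growth as the matrix. Unbounded radii with a moment of any order larger than $d$ are also allowed, provided that large annuli are unlikely to be crossed. The main tool is a deterministic estimate: a Sobolev map can be made locally constant on a hierarchically sparse set, and its energy grows by a factor independent of the size of the clusters. We also show that the expansion of the effective energy at the identity is the effective tensor of linear elasticity with rigid inclusions.
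\end{abstract}

\maketitle

\section{Introduction}

The homogenization of nonconvex energies $\int W(x/\eps,\nabla y)\dx$ goes back to {\sc Braides} \cite{Br} and {\sc M\"uller} \cite{Mu} in the periodic case. For random media, {\sc Dal Maso and Modica} \cite{DM} introduced an approach through the subadditive ergodic theorem, which {\sc Messaoudi and Michaille} \cite{MM} extended to nonconvex densities. These results assume that
\begin{equation}\label{eq:growth}
c|F|^p-C\le W(x,F)\le C(1+|F|^p)
\end{equation}
at every point. The upper bound is what permits two deformations to be joined by a cut-off function.

\textbf{Background and motivation:} The upper bound fails for one of the simplest composites, a soft solid filled with rigid particles. If the particles occupy the set $\eps E$, the energy is
\begin{equation}\label{eq:model}
\int_{\Omega\setminus\eps E}W_0(\nabla y)\dx,\qquad\text{subject to}\quad\nabla y\in SO(d)\ \text{ a.e.\ in }\Omega\cap\eps E.
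\end{equation}
The basic random model for $E$ is the \emph{Boolean model}, a union of balls with Poisson centers. Above a critical intensity it contains an unbounded cluster, which moves as one rigid body. We ask whether \eqref{eq:model} homogenizes to a finite energy at all intensities below this threshold.

For linear equations, stiff inclusions without uniform separation have been studied in detail. {\sc Zhikov} treated them under moment bounds on the inverse distances between inclusions, see \cite[Chapter 8]{JKO}, and {\sc Duerinckx} \cite{Du} obtained a counterpart for Stokes suspensions. {\sc G\'erard-Varet and Girodroux-Lavigne} \cite{GG} and {\sc Duerinckx and Gloria} \cite{DG2} work instead with network energies or with moment bounds on clusters of nearby particles. In all these problems the admissible fields form a linear space.

In the nonconvex setting, {\sc Braides and Garroni} \cite{BG} homogenized periodic, separated stiff inclusions. For random media, {\sc Duerinckx and Gloria} \cite{DG1} allow unbounded densities that are comparable to a convex function. This excludes \eqref{eq:model}, since $SO(d)$ is not convex. We know of no result covering \eqref{eq:model} for the Boolean model, even with equal radii and small intensity.

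Two difficulties occur together. First, a convex combination of rigid motions is usually not rigid, so it is not enough to use cut-off functions that are constant on each cluster. Second, repairing the constraint cluster by cluster produces constants that grow with the size of the cluster. Moment bounds absorb these constants only if the gradient has integrability better than $L^p$, which a sequence of bounded energy need not have.

\textbf{The flattening estimate:} We isolate a deterministic property of $E$, called \emph{sparsity}, under which this loss can be avoided. For a sparse set and a map $f\in W^{1,p}$, Theorem~\ref{thm:flat} produces, in any large cube, a nearby map $Pf$ such that
\begin{equation}\label{eq:intro}
\nabla Pf=0\ \text{ a.e.\ on }E,\qquad\int|\nabla Pf|^p\dx\le C\int|\nabla f|^p\dx.
\end{equation}
The constant depends neither on the cube nor on the size of the clusters in it. Adding $Pf$ to a deformation translates the inclusions and therefore respects any constraint on the gradient. This gives a gluing estimate which uses no information about the energy inside $E$, see Corollary~\ref{cor:glue}.

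\textbf{Proof strategy and discussion:} Large clusters are grouped into islands of ranks $k=0,1,2,\dots$. An island of rank $k$ is surrounded by $(k+1)^2$ dyadic shells which stay away from all other islands of that rank. We select the shell in which $f$ has least energy and make $f$ constant inside it. Treating all islands of rank $k$ multiplies the energy by at most $1+C(k+1)^{-2}$, and the product of these factors is finite. The selection depends on $f$, so $P$ is nonlinear. It is possible because the renormalization of a subcritical model tolerates rapidly growing ratios between consecutive scales.

The separate ingredients are known. Selecting a layer of small energy is {\sc De Giorgi}'s averaging argument, used with dyadic shells around periodic perforations in \cite{AB}. Islands of increasing rank go back to {\sc G\'acs}, see \cite{DRS}, and our probabilistic recursion is of the type used by {\sc Gou\'er\'e} \cite{Go}. Thickening an irregular set at a single scale to obtain uniform constants appears in \cite{FKZ} for voids and in \cite{DG2} for particles. Our contribution is to combine the averaging with the hierarchy so that the losses are summable.

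\textbf{Applications to homogenization and linearization:} We prove homogenization for every stationary ergodic density that is coercive, bounded at the identity, and satisfies \eqref{eq:growth} outside a sparse set (Theorem~\ref{thm:hom}). This answers the question above (Corollary~\ref{cor:rigid}). We then extend the commutation of homogenization and linearization, due to {\sc M\"uller and Neukamm} \cite{MN} and {\sc Gloria and Neukamm} \cite{GN}, to rigid inclusions (Theorem~\ref{thm:lin}).

The matrix is assumed to have polynomial growth, so we impose no determinant constraint there. We do not treat Dirichlet conditions, the critical intensity, or radii that have only a $d$-th moment.

\textbf{Organization of the paper and notation:} Section~\ref{sec:flat} contains the flattening estimate, the gluing estimate, and the sparsity of the Boolean model. The applications are stated in Subsections~\ref{sec:hom}--\ref{sec:lin} and proved in Subsections~\ref{sec:cell}--\ref{sec:linproof}. Appendix~\ref{sec:app} records the homogenization and ergodic theorems that we quote.

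We fix $d\ge2$ and $1<p<\infty$. Distances and diameters in $\R^d$ refer to the maximum norm. We write $Q_r(x):=x+(-r,r)^d$, $Q_r:=Q_r(0)$, and $(A)_r:=\{x:\dist(x,A)<r\}$. Balls, denoted by $B_r$, are Euclidean. The symbols $\id$ and $\Id$ stand for the identity map and matrix, and $|A|$ for the Lebesgue measure of a set.

\section{A flattening result for sparse sets}\label{sec:flat}

\subsection{Statement of the flattening result}

Given $0<\delta\le L_0$, we define the scales
\begin{equation}\label{eq:scales}
n_k:=(k+1)^2,\qquad A_k:=2^{n_k+9},\qquad L_{k+1}:=A_kL_k\qquad(k\ge0).
\end{equation}

\begin{definition}[Sparse sets]\label{def:sparse}
A compact set $K\subset\R^d$ has \emph{rank at most $m$} if there are finite sets $X_0,\dots,X_{m-1}\subset\R^d$ such that
\begin{itemize}
\item[(a)] distinct points of $X_k$ have distance larger than $L_{k+1}$;
\item[(b)] with $N:=\bigcup_{k<m}\bigcup_{x\in X_k}Q_{20L_k}(x)$, every connected component of $(K\setminus N)_\delta$ has diameter at most $L_0$.
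\end{itemize}
A closed set $E$ is \emph{sparse} if, for all large $R$, the set $E\cap\overline{Q_R}$ has rank at most $m(R)$, where $L_{m(R)}/R\to0$ as $R\to\infty$.
\end{definition}

\begin{theorem}[Flattening]\label{thm:flat}
There is $C=C(d,p,L_0/\delta)$ with the following property. Let $K$ have rank at most $m$. For every $f\in W^{1,p}(\R^d)$, with values in $\R$ or $\R^d$, there is $Pf\in W^{1,p}(\R^d)$ such that
\begin{itemize}
\item[(i)] $\nabla Pf=0$ a.e.\ on $K$;
\item[(ii)] $\|\nabla Pf\|_p+L_m^{-1}\|Pf-f\|_p\le C\|\nabla f\|_p$;
\item[(iii)] $Pf=0$ outside $(\operatorname{supp}f)_{3L_m}$.
\end{itemize}
Furthermore, for every nonempty compact set $A$ there is a Lipschitz function $\chi\colon\R^d\to[0,1]$ such that
\begin{itemize}
\item[(iv)] $\chi=0$ on $A$, $\chi=1$ outside $(A)_{2L_m}$, and $\chi(K)\subset\{0,1\}$;
\item[(v)] $\|(Pf-f)\otimes\nabla\chi\|_p\le C\|\nabla f\|_p$ for all $f$.
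\end{itemize}
\end{theorem}

The essential point is that $C$ does not depend on $m$. We apply the theorem after rescaling by $\eps$. If $E$ is sparse and $U\subset Q_R$, it then holds for $\eps E\cap\overline U$ in place of $K$, with $L_m$ replaced by
\[
\rho_\eps:=\eps L_{m(R/\eps)}\to0.
\]
For a Borel function $W\colon\R^d\times\R^{d\times d}\to[0,\infty]$ we set
\[
\F_\eps(y;U):=\int_UW(x/\eps,\nabla y)\dx.
\]

\begin{corollary}[Gluing]\label{cor:glue}
Let $E$ be sparse and suppose that $W(x,F)\le C_0(1+|F|^p)$ for $x\notin E$. Let $n\ge2$, $Q:=Q_r(x_0)$, and $Q':=Q_{(1-1/n)r}(x_0)$. Then the following holds for all sufficiently small $\eps$. For any $u,v\in W^{1,p}(Q;\R^d)$ there is $w\in v+W^{1,p}_0(Q;\R^d)$ with
\begin{align}
\F_\eps(w;Q)&\le\F_\eps(u;Q)+\F_\eps(v;Q\setminus Q')+C\mathcal R,\label{eq:glue1}\\
\|w-v\|_{L^p(Q)}&\le2\|u-v\|_{L^p(Q)}+C\rho_\eps\mathcal R^{1/p},\label{eq:glue2}
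\end{align}
where $C=C(d,p,L_0/\delta,C_0)$ and
\[
\mathcal R:=\frac1n\int_Q\big(1+|\nabla u|^p+|\nabla v|^p\big)\dx+\Big(\frac{n^2}{r}\Big)^p\int_Q|u-v|^p\dx.
\]
\end{corollary}

We now describe the random sets of interest. Let $\nu$ be a probability measure on $(0,\infty)$ and let $\lambda>0$. The Boolean model $E$ is the union of the balls $\overline{B_r(x)}$, where $(x,r)$ runs over a Poisson process of intensity $\lambda\,\mathrm dx\otimes\nu$. We assume that
\begin{equation}\label{eq:sub}
\begin{split}
{\rm(i)}\ \ &\int r^{d+\eta}\,\mathrm d\nu(r)<\infty\quad\text{for some }\eta>0,\\
{\rm(ii)}\ \ &\liminf_{r\to\infty}\ \PP\big(E\text{ connects }B_r\text{ to }\partial B_{2r}\big)=0.
\end{split}
\end{equation}
Condition (i) is close to necessary, since $E=\R^d$ almost surely when the $d$-th moment is infinite \cite{MR}. Let $\lambda_c$ be the critical intensity for the existence of an unbounded cluster. Condition (ii) holds for \emph{every} $\lambda<\lambda_c$ if $\int r^{5d-3}\,\mathrm d\nu<\infty$, in particular for bounded radii \cite{DRT}. In dimension two it holds for every $\lambda<\lambda_c$ under (i) alone \cite{ATT}.

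\begin{proposition}[Sparsity of the Boolean model]\label{prop:boolean}
Under \eqref{eq:sub} there are deterministic $0<\delta\le L_0$ for which $E$ is almost surely sparse.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:flat}}

We treat the islands from the highest rank downwards, and the small clusters last. Set
\[
T:=\bigcup_{k<m}\ \bigcup_{x\in X_k}Q_{L_{k+1}/16}(x),
\]
and note that $N\subset T$.

\begin{proof}[Proof of Theorem \ref{thm:flat}]
\step1{Islands of one rank} Put $f_m:=f$, and suppose that $f_{k+1}$ has been defined. The cubes $Q^x:=Q_{L_{k+1}/16}(x)$, $x\in X_k$, are disjoint. By \eqref{eq:scales}, each $Q^x$ contains the $n_k$ disjoint shells
\[
Q_{2r}(x)\setminus\overline{Q_r(x)},\qquad r=2^{j+5}L_k,\quad0\le j<n_k.
\]
One of them, say $S$ with inner radius $r$, satisfies
\[
\int_S|\nabla f_{k+1}|^p\dx\le\frac1{n_k}\int_{Q^x}|\nabla f_{k+1}|^p\dx.
\]
Let $a$ be the mean of $f_{k+1}$ on $S$, and let $\theta:=\min\{1,\dist(\cdot,Q_r(x))/r\}$. We define $f_k:=a+\theta(f_{k+1}-a)$ on $Q^x$. Outside the cubes $Q^x$ we let $f_k:=f_{k+1}$.

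Since $d\ge2$, the shell is connected. Poincar\'e's inequality on $S$ gives $\int_S|\nabla f_k|^p\le C\int_S|\nabla f_{k+1}|^p$ with $C=C(d,p)$. Inside $Q_r(x)$ the new gradient vanishes, and outside $Q_{2r}(x)$ it is unchanged. Summing over $x$, and using also Poincar\'e's inequality on $Q_{2r}(x)$, we find
\[
\|\nabla f_k\|_p^p\le\Big(1+\frac C{n_k}\Big)\|\nabla f_{k+1}\|_p^p,\qquad\|f_k-f_{k+1}\|_p\le CL_{k+1}\|\nabla f_{k+1}\|_p.
\]

\step2{Iteration over the ranks} As $\sum_k1/n_k<\infty$ and $\sum_{k<m}L_{k+1}\le2L_m$, the final map satisfies
\begin{equation}\label{eq:f0}
\|\nabla f_0\|_p+L_m^{-1}\|f_0-f\|_p\le C\|\nabla f\|_p,\qquad f_0=f\ \text{ outside }T.
\end{equation}
We check that later steps do not undo earlier ones. Suppose that $f_{j+1}$ equals a constant on a cube $Q_s(z)$. Any cube $Q^x$, $x\in X_j$, which meets $Q_{s-L_{j+1}/8}(z)$ lies in $Q_s(z)$, and Step 1 changes nothing on it. Since $\sum_{j<k}L_{j+1}/8\le L_k/4$, we obtain
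\begin{equation}\label{eq:persist}
f_k=a\ \text{ on }Q_s(z)\quad\Longrightarrow\quad f_0=a\ \text{ on }Q_{s-L_k/4}(z).
\end{equation}
For $x\in X_k$ the map $f_k$ is constant on $Q_{32L_k}(x)$. Hence $f_0$ is constant on $Q_{31L_k}(x)$.

\step3{Small clusters} Let $(D_i)_i$ be the components of $(K\setminus N)_\delta$. They are disjoint and each contains a cube of side $2\delta$, so there are finitely many. Choose $x_i\in D_i$. Then $D_i\subset Q_{L_0}(x_i)$, and the overlap of these cubes is bounded in terms of $d$ and $L_0/\delta$. Let $a_i$ be the mean of $f_0$ on $Q_{L_0}(x_i)$, and let $\zeta:=(1-\dist(\cdot,K\setminus N)/\delta)_+$. We define
\[
Pf:=f_0+\zeta\,(a_i-f_0)\ \text{ on }D_i,\qquad Pf:=f_0\ \text{ elsewhere}.
\]
This is a Sobolev map because $\zeta=0$ on $\partial D_i$. Poincar\'e's inequality on the cubes gives
\begin{equation}\label{eq:small}
\|\nabla Pf\|_p+\delta^{-1}\|Pf-f_0\|_p\le C\|\nabla f_0\|_p.
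\end{equation}
Together with \eqref{eq:f0}, this proves (ii).

On $K\setminus N$ the map $Pf$ takes finitely many values, so its gradient vanishes a.e.\ there. If $D_i$ meets $Q_{20L_k}(x)$ for some $x\in X_k$, then $Q_{L_0}(x_i)\subset Q_{31L_k}(x)$, and so $Pf=f_0$ on $D_i$. Thus $\nabla Pf=0$ on $N$ as well, which proves (i).

If $f=0$ on $Q_{3L_m}(z)$, then $f_0=0$ on $Q_{5L_m/2}(z)$ by \eqref{eq:persist}. Consequently $Pf=0$ near $z$, which proves (iii).

\step4{The cut-off function} Let $G:=K\cup\overline T$ and $Z:=(G)_\delta$. We claim that the components of $Z$ have diameter at most $L_m$. Indeed, $Z=Z_m$, where
\[
Z_0:=(K\setminus N)_\delta,\qquad Z_{k+1}:=Z_k\cup\bigcup_{x\in X_k}Q_{L_{k+1}/16+\delta}(x).
\]
Suppose that the components of $Z_k$ have diameter at most $L_k$, which is true for $k=0$. The added cubes have mutual distance at least $\frac78L_{k+1}-2\delta>L_k$, so no component of $Z_k$ meets two of them. The components of $Z_{k+1}$ therefore have diameter at most $\frac18L_{k+1}+2\delta+2L_k\le L_{k+1}$. The claim follows by induction.

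Let $G_0$ be the part of $G$ contained in components of $Z$ that meet $A$, and set
\[
\chi:=\min\{1,\dist(\cdot,A\cup G_0)/\delta\}.
\]
For $x\in G\setminus G_0$, the cube $Q_\delta(x)$ lies in the component of $x$ and hence misses $A\cup G_0$. Thus $\chi(G)\subset\{0,1\}$. With the claim, this gives (iv). In particular $\nabla\chi=0$ a.e.\ on $T$. Outside $T$ we have $f=f_0$ and $|\nabla\chi|\le C/\delta$, so (v) follows from \eqref{eq:f0} and \eqref{eq:small}.
\end{proof}

\subsection{Gluing of deformations}

The two deformations are joined in two stages. We first translate the inclusions of $u$ until $u$ is microscopically close to $v$. We then switch to $v$ abruptly, in the gaps between the inclusions.

\begin{proof}[Proof of Corollary \ref{cor:glue}]
Divide $Q\setminus Q'$ into $n$ concentric layers of thickness $h:=r/n^2$. One of them, $\Lambda=\{a<|x-x_0|_\infty<a+h\}$, satisfies
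\[
\int_\Lambda\big(1+|\nabla u|^p+|\nabla v|^p\big)\dx\le\mathcal R.
\]
Write $s:=(|x-x_0|_\infty-a)/h$. Let $0\le\varphi\le1$ be supported in $\{\frac17\le s\le\frac67\}$, equal to one on $\{\frac27\le s\le\frac57\}$, and satisfy $|\nabla\varphi|\le C/h$. Then $f:=\varphi(v-u)$ satisfies $\|\nabla f\|_p^p\le C\mathcal R$.

Let $\eps$ be so small that $3\rho_\eps<h/7$. We apply Theorem~\ref{thm:flat} to $\eps E\cap\overline Q$ with $A:=\{s\le\frac37\}$. Then $Pf$ is supported in $\Lambda$, and $\chi=1$ on $\{s\ge\frac47\}$. Define
\[
w:=(1-\chi)(u+Pf)+\chi v.
\]
Since $v-u=f$ on the support of $\nabla\chi$, we have
\[
\nabla w=(1-\chi)(\nabla u+\nabla Pf)+\chi\nabla v+(f-Pf)\otimes\nabla\chi.
\]
Almost everywhere on $\eps E$, and also outside $\Lambda$, we have $\nabla Pf=0$, $\nabla\chi=0$, and $\chi\in\{0,1\}$. At such points $\nabla w$ equals $\nabla u$ or $\nabla v$, and it equals $\nabla u$ in $Q'$. On $\Lambda\setminus\eps E$, the growth bound and properties (ii) and (v) show that the energy is at most $C\mathcal R$. This proves \eqref{eq:glue1}. Estimate \eqref{eq:glue2} follows from $w-v=(1-\chi)(u-v+Pf)$ and (ii).
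\end{proof}

\subsection{Sparsity of the Boolean model: Proof of Proposition \ref{prop:boolean}}

We use the following consequences of \eqref{eq:scales}:
\begin{equation}\label{eq:A}
5A_k\le A_k^{3/2},\qquad A_{k+1}\le A_k^{3/2},\qquad L_k\ge2^{k^3/3}L_0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:boolean}]
\step1{Bad sites} Let $E_0$ be the union of the balls of radius at most $L_0$. A site $z\in L_0\Z^d$ is \emph{$0$-bad} if some component of $(E_0)_\delta$ meets $\overline{Q_{L_0}(z)}$ and has diameter larger than $L_0$. A site $z\in L_{k+1}\Z^d$ is \emph{$(k+1)$-bad} if one of the following occurs:
\begin{itemize}
\item[(1)] $\overline{Q_{2L_{k+1}}(z)}$ contains two $k$-bad sites at distance larger than $10L_k$;
\item[(2)] some ball with radius in $(L_k,L_{k+1}]$ has its center in $\overline{Q_{L_{k+1}}(z)}$.
\end{itemize}
Whether $z$ is $0$-bad can be read off from $(E_0)_\delta\cap Q_{3L_0}(z)$.  By induction, the event that $z$ is $k$-bad depends only on balls centered in $Q_{5L_k}(z)$. The two events in (1) are therefore independent. If $p_k$ denotes the probability that a given site is $k$-bad, then \eqref{eq:sub}(i) and \eqref{eq:A} give
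\begin{equation}\label{eq:rec}
p_{k+1}\le A_k^{3d}p_k^2+C_1A_k^dL_k^{-\eta},\qquad C_1=C_1(d,\lambda,\nu,\eta).
\end{equation}

\step2{Choice of $L_0$ and $\delta$} Only finitely many balls affect whether $0$ is $0$-bad. If it is bad for every $\delta>0$, then $E$ has a connected subset of diameter at least $L_0$ that meets $\overline{Q_{L_0}}$. Covering this cube by $C(d)$ balls of radius $L_0/8$, we get
\[
\limsup_{\delta\to0}p_0\le C(d)\,\PP\big(E\text{ connects }B_{L_0/8}\text{ to }\partial B_{L_0/4}\big).
\]
By \eqref{eq:sub}(ii) and \eqref{eq:A}, we can choose $L_0$ large and then $\delta$ small such that
\[
p_0\le A_0^{-8d}\qquad\text{and}\qquad L_k^\eta\ge2C_1A_k^{13d}\quad\text{for all }k.
\]
If $p_k\le A_k^{-8d}$, then \eqref{eq:rec} yields $p_{k+1}\le A_k^{-13d}+\frac12A_k^{-12d}\le A_{k+1}^{-8d}$. Hence $p_k\le A_k^{-8d}$ for all $k$.

Consider the event that $Q_{2L_{m+2}}$ contains an $m$-bad site, or that $\overline{Q_{L_{m+2}}}$ meets a ball of radius larger than $L_m$. Its probability is at most
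\[
C(A_mA_{m+1})^d\big(A_m^{-8d}+L_m^{-\eta}\big)\le CA_m^{-5d}.
\]
By the Borel--Cantelli lemma, almost surely this event occurs for only finitely many $m$.

\step3{Construction of the islands} Take $m$ for which the event does not occur, and let $L_{m+1}<R\le L_{m+2}$. As $L_m/R\le1/A_m$, it remains to show that $K:=E\cap\overline{Q_R}$ has rank at most $m$.

Let $S_k$ be the set of $k$-bad sites in $\overline{Q_{R+3L_k}}$, so that $S_m=\emptyset$. For $k<m$, call $z\in S_k$ \emph{isolated} if $\dist(z,S_{k+1})>L_{k+1}$. If $z$ is isolated, every $k$-bad site within distance $L_{k+1}$ of $z$ is within distance $10L_k$. Otherwise, by (1), a point of $L_{k+1}\Z^d$ nearest to $z$ would belong to $S_{k+1}$.

Let $X_k$ be a maximal set of isolated sites with mutual distances larger than $L_{k+1}$. Then Definition~\ref{def:sparse}(a) holds, and every isolated site is within distance $10L_k$ of $X_k$. We claim that
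\begin{equation}\label{eq:cover}
\overline{Q_{3L_k}(z)}\subset N\qquad\text{for all }z\in S_k,\ k\le m.
\end{equation}
This is clear for isolated sites. For any other $z\in S_k$, the cube lies in $\overline{Q_{3L_{k+1}}(z')}$ for some $z'\in S_{k+1}$. So \eqref{eq:cover} follows by downward induction on $k$.

Consider a ball that meets $\overline{Q_R}$ and has radius in $(L_k,L_{k+1}]$, where necessarily $k<m$. By (2), a site of $L_{k+1}\Z^d$ nearest to its center belongs to $S_{k+1}$. The ball thus lies in $N$ by \eqref{eq:cover}, and we conclude that $K\setminus N\subset E_0$. Again by \eqref{eq:cover}, a site of $L_0\Z^d$ nearest to a point of $K\setminus N$ is not $0$-bad. This gives Definition~\ref{def:sparse}(b).
\end{proof}

\section{Applications}

Let $(\Xi,\mathcal A,\PP)$ be a complete probability space with a measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\R^d}$. Let $E(\omega)$ be a stationary random closed set. Let $W(\omega,x,F)\in[0,\infty]$ be jointly measurable, Borel in $(x,F)$, and stationary, that is, $W(\omega,x,F)=W(\tau_x\omega,0,F)$. We usually omit $\omega$.

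By $L^p_{\rm pot}$ we denote the closed subspace of $L^p(\Xi)$ of vector fields $v$ with mean zero for which $x\mapsto v(\tau_x\omega)$ is almost surely a gradient. The same symbol is used for matrix fields whose rows have this property.

\subsection{Composites with arbitrary stiff inclusions}\label{sec:hom}

We assume that there are constants $c_0,C_0>0$ such that, almost surely,
\begin{equation}\label{eq:H}
\begin{split}
{\rm(i)}\ \ &W(x,F)\ge c_0|F|^p-C_0\quad\text{for all }x,F,\\
{\rm(ii)}\ \ &W(x,F)\le C_0(1+|F|^p)\quad\text{for all }x\notin E\text{ and all }F,\\
{\rm(iii)}\ \ &W(x,\Id)\le C_0\quad\text{for all }x,\\
{\rm(iv)}\ \ &E\text{ is sparse, with deterministic }\delta,L_0.
\end{split}
\end{equation}
No convexity or continuity is required. Inside $E$ there is no upper bound other than (iii). We set $\F_\eps(y;\Omega):=+\infty$ for $y\in L^p(\Omega;\R^d)\setminus W^{1,p}(\Omega;\R^d)$.

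\begin{theorem}[Homogenization]\label{thm:hom}
Under \eqref{eq:H} there is a deterministic, continuous, quasiconvex function $\Wh$ with
\[
c_0|F|^p-C_0\le\Wh(F)\le C(1+|F|^p)
\]
such that the following holds almost surely. For every bounded Lipschitz domain $\Omega$, the functionals $\F_\eps(\cdot;\Omega)$ $\Gamma$-converge in $L^p(\Omega;\R^d)$ to the functional equal to $\int_\Omega\Wh(\nabla y)\dx$ on $W^{1,p}(\Omega;\R^d)$ and to $+\infty$ elsewhere.
\end{theorem}

The density is given by the cell formula \eqref{eq:cell} below. By \eqref{eq:H}(i), sequences with bounded energy and bounded mean are precompact in $L^p$. Since the Boolean model is stationary and ergodic \cite{MR}, Proposition~\ref{prop:boolean} gives the following consequence.

\begin{corollary}[Rigid inclusions]\label{cor:rigid}
Let $W_0\ge0$ be a Borel function satisfying \eqref{eq:growth}, and let $E$ be a Boolean model satisfying \eqref{eq:sub}. Then the conclusion of Theorem~\ref{thm:hom} holds for the energy \eqref{eq:model}. In particular, for bounded radii it holds for every $\lambda<\lambda_c$.
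\end{corollary}

\subsection{Linearization at the identity}\label{sec:lin}

Now let $p=2$. We assume that $W_0$ is frame indifferent, of class $C^2$ near $\Id$, and satisfies
\begin{equation}\label{eq:W0}
\begin{split}
&c\dist^2(F,SO(d))\le W_0(F)\le C\dist^2(F,SO(d)),\\
&|W_0(F)-W_0(F')|\le C(1+|F|+|F'|)\,|F-F'|.
\end{split}
\end{equation}
Let $\QQ(G):=\frac12D^2W_0(\Id)[G,G]$. The effective energy of linear elasticity with rigid inclusions is
\begin{equation}\label{eq:Qhom}
\QQ_{\rm hom}(G):=\inf\Big\{\EE\big[1_{\{0\notin E\}}\QQ(G+v)\big]:\ v\in L^2_{\rm pot},\ \sym(G+v)=0\text{ on }\{0\in E\}\Big\}.
\end{equation}

\begin{theorem}[Linearization]\label{thm:lin}
In the setting of Corollary~\ref{cor:rigid}, and under the assumptions just stated, $\QQ_{\rm hom}$ is finite and
\[
\lim_{h\to0}h^{-2}\,\Wh(\Id+hG)=\QQ_{\rm hom}(G)\qquad\text{for all }G\in\R^{d\times d}.
\]
\end{theorem}

\subsection{The cell formula}\label{sec:cell}

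Affine boundary values are incompatible with rigid inclusions that cross the boundary. We replace them by means of a random map which collapses every inclusion to a point.

\begin{lemma}\label{lem:psi}
Under \eqref{eq:H}(iv) there is $v_*\in L^p_{\rm pot}$ such that $\Id+v_*=0$ a.s.\ on $\{0\in E\}$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^d$ and $f\in C_c^\infty(\R^d)$ with $f(x)=\xi\cdot x$ on $Q_1$. Theorem~\ref{thm:flat}, applied to $\eps E\cap\overline{Q_1}$, gives maps $f_\eps\to f$ in $L^p$ with $\nabla f_\eps=0$ on $\eps E\cap Q_1$ and $\|\nabla f_\eps\|_p\le C$. We use them in the $\Gamma$-liminf inequality of Theorem~\ref{thm:quoted}(a), for the integrand $(1+j1_E(x))|\cdot|^p$. This yields
\[
\inf_{v\in L^p_{\rm pot}}\EE\big[(1+j1_{\{0\in E\}})\,|\xi+v|^p\big]\le C,
\]
with $C$ independent of $j$. Almost minimizers are bounded in $L^p(\Xi)$. Any weak limit $v$ of them, as $j\to\infty$, belongs to $L^p_{\rm pot}$ and satisfies $\xi+v=0$ on $\{0\in E\}$. Taking $\xi=e_1,\dots,e_d$ gives the rows of $v_*$.
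\end{proof}

Let $\Psi$ be a map with $\nabla\Psi(x)=\Id+v_*(\tau_x\omega)$. Let $\Psi_\eps$ be $\eps\Psi(\cdot/\eps)$ minus its mean on $Q_1$. By Birkhoff's theorem and Rellich's theorem, almost surely
\begin{equation}\label{eq:psi}
\Psi_\eps\to\id\ \text{ in }L^p_{\rm loc},\qquad\int_U|\nabla\Psi_\eps|^p\dx\to|U|\,\EE|\Id+v_*|^p
\end{equation}
for all bounded sets $U$ with $|\partial U|=0$.

For a Lipschitz map $y\colon\R^d\to\R^d$ define
\[
b^y_\eps:=\id+(y-\id)\circ\Psi_\eps.
\]
Then $|\nabla b_\eps^y-\Id|\le C(1+\operatorname{Lip}y)|\nabla\Psi_\eps|$, and in particular $\nabla b^y_\eps=\Id$ a.e.\ on $\eps E$. Hence \eqref{eq:H}(ii),(iii) and \eqref{eq:psi} imply
\begin{equation}\label{eq:b}
b^y_\eps\to y\ \text{ in }L^p_{\rm loc},\qquad\limsup_{\eps\to0}\F_\eps(b^y_\eps;U)\le C\big(1+(\operatorname{Lip}y)^p\big)|U|.
\end{equation}

For a box $U$ we set
\[
\mu(F,U):=\inf\big\{\F_1(u;U):\ u\in\id+(F-\Id)\Psi+W^{1,p}_0(U;\R^d)\big\}.
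\]
This quantity does not depend on the additive constant in $\Psi$, so it is stationary. It is measurable by the measurable projection theorem, as $\mathcal A$ is complete. Competitors on finitely many disjoint boxes $U_i\subset U$ can be extended by $\id+(F-\Id)\Psi$. Therefore
\[
0\le\mu(F,U)\le\sum_i\mu(F,U_i)+C(1+|F|^p)\int_{U\setminus\bigcup_iU_i}\big(1+|\nabla\Psi|^p\big)\dx.
\]
By Theorem~\ref{thm:quoted}(b) there is a deterministic number $\Wh(F)\le C(1+|F|^p)$ such that, for each $F$, almost surely
\begin{equation}\label{eq:cell}
\lim_{\eps\to0}\frac{\mu(F,Q/\eps)}{|Q/\eps|}=\Wh(F)\qquad\text{for all cubes }Q.
\end{equation}
Moreover,
\begin{equation}\label{eq:inf}
\Wh(F)\le\frac{\EE\,\mu(F,Q_\ell)}{|Q_\ell|}\qquad\text{for all }\ell\in\mathbb N.
\end{equation}

\subsection{Derivation of the effective energy by $\Gamma$-convergence}

We fix a realization for which \eqref{eq:H} and \eqref{eq:psi} hold, and for which \eqref{eq:cell} holds for all rational $F$.

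\begin{proof}[Proof of Theorem \ref{thm:hom}]
\step1{Two estimates on cubes} Let $F$ be a matrix for which \eqref{eq:cell} holds. Let $y(x)=Fx+a$ and $Q=Q_r(x_0)$. We first show that there are $u_\eps\to y$ in $L^p(Q)$ with
\begin{equation}\label{eq:U}
\limsup_{\eps\to0}\F_\eps(u_\eps;Q)\le\Wh(F)\,|Q|.
\end{equation}
Divide $Q$ into $j^d$ equal cubes. On each of them take an almost minimizer with boundary values $b^y_\eps$. By \eqref{eq:cell}, the resulting map satisfies \eqref{eq:U}. By \eqref{eq:H}(i) and Poincar\'e's inequality, its $L^p$-distance from $b_\eps^y$ is at most $C(F,Q)/j$ for small $\eps$. A diagonal argument gives the claim. It also shows, by weak lower semicontinuity of the $L^p$-norm, that $\Wh(F)\ge c_0|F|^p-C_0$.

Conversely, let $u_\eps\to u$ in $L^p(Q)$ along some sequence $\eps\to0$. We apply Corollary~\ref{cor:glue} to $u_\eps$ and $v=b^y_\eps$. After rescaling and subtracting a constant, the glued map is a competitor for $\mu(F,Q/\eps)$. Using \eqref{eq:H}(i), \eqref{eq:b}, and $|Q\setminus Q'|\le d|Q|/n$, we get for all $n\ge2$
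\begin{equation}\label{eq:L}
\begin{split}
\Wh(F)\le{}&\Big(1+\frac Cn\Big)\liminf_{\eps\to0}\frac{\F_\eps(u_\eps;Q)}{|Q|}+\frac Cn(1+|F|^p)\\
&+\frac{Cn^{2p}}{r^p|Q|}\int_Q|u-Fx-a|^p\dx.
\end{split}
\end{equation}

\step2{Continuity} Given any two matrices $F$ and $F'$, there is a realization for which Step 1 applies to both. Inserting the sequence from \eqref{eq:U} for $F'$ into \eqref{eq:L} on $Q_1$, we find
\[
\Wh(F)\le\Big(1+\frac Cn\Big)\Wh(F')+\frac Cn(1+|F|^p)+Cn^{2p}|F-F'|^p.
\]
Since $\Wh$ is locally bounded and $n$ is arbitrary, $\Wh$ is continuous.

\step3{Lower bound} We use the blow-up method of \cite{FM}. Let $y_\eps\to y$ in $L^p(\Omega)$ with bounded energy. Then $y\in W^{1,p}(\Omega;\R^d)$. Along a subsequence realizing the lower limit, the measures $W(x/\eps,\nabla y_\eps)\dx$ converge weakly$^*$ in $\Omega$ to a measure $\sigma$.

At almost every $x_0\in\Omega$, the ratio $\sigma(\overline{Q_r(x_0)})/|Q_r|$ converges to the finite density $g(x_0)$ of the absolutely continuous part of $\sigma$. At almost every $x_0$ we also have
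\[
r^{-p-d}\int_{Q_r(x_0)}|y-y(x_0)-\nabla y(x_0)(x-x_0)|^p\dx\to0.
\]
We apply \eqref{eq:L} on $Q_r(x_0)$ with a rational matrix $F$ and $a=y(x_0)-Fx_0$. Letting $r\to0$ gives
\[
\Wh(F)\le\Big(1+\frac Cn\Big)g(x_0)+\frac Cn(1+|F|^p)+Cn^{2p}|F-\nabla y(x_0)|^p.
\]
Now let $F\to\nabla y(x_0)$ and then $n\to\infty$. By Step 2 we obtain $\Wh(\nabla y)\le g$ almost everywhere. Integration over $\Omega$ gives the $\Gamma$-liminf inequality.

\step4{Recovery sequence} The limit functional is continuous on $W^{1,p}(\Omega;\R^d)$, and the $\Gamma$-limsup is lower semicontinuous. It thus suffices to consider restrictions of Lipschitz, piecewise affine maps $y\colon\R^d\to\R^d$ with rational gradients.

Given $n$, choose finitely many disjoint cubes $Q^i\subset\Omega$ on which $y$ is affine and such that $|\Omega\setminus\bigcup_iQ^i|\le1/n$. On each $Q^i$ we use Corollary~\ref{cor:glue} to glue the sequence from \eqref{eq:U} to $b_\eps^y$. On the rest of $\Omega$ we take $b_\eps^y$. The resulting Sobolev maps $y_\eps$ converge to $y$ in $L^p$ by \eqref{eq:glue2}. By \eqref{eq:glue1} and \eqref{eq:b},
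\[
\limsup_{\eps\to0}\F_\eps(y_\eps;\Omega)\le\int_\Omega\Wh(\nabla y)\dx+\frac{C(y,\Omega)}n.
\]
As $n$ is arbitrary, the $\Gamma$-limsup inequality follows. Finally, a $\Gamma$-limit is lower semicontinuous, so $\Wh$ is quasiconvex.
\end{proof}

\subsection{Derivation of the linearized energy}\label{sec:linproof}

The field $v=Gv_*$ is admissible in \eqref{eq:Qhom}, so $\QQ_{\rm hom}$ is finite. We have $\QQ(G)\ge c|\sym G|^2$. We also recall Korn's inequality for potential fields, $\EE|v|^2\le2\,\EE|\sym v|^2$ for $v\in L^2_{\rm pot}$, which follows from the spectral theorem as in the periodic case. In particular, the infimum in \eqref{eq:Qhom} is attained.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
\step1{Lower bound} Let $W^j$ equal $W_0$ outside $E$ and $j\dist^2(\cdot,SO(d))$ in $E$. This density is smaller than that of \eqref{eq:model}, so $\Wh\ge\Wh^j$. Theorem~\ref{thm:quoted}(c) gives
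\[
\liminf_{h\to0}\frac{\Wh(\Id+hG)}{h^2}\ge\inf_{v\in L^2_{\rm pot}}\EE\Big[1_{\{0\notin E\}}\QQ(G+v)+j1_{\{0\in E\}}|\sym(G+v)|^2\Big].
\]
The right-hand side is at most $\QQ_{\rm hom}(G)$. By Korn's inequality, the minimizers stay bounded in $L^2$ as $j\to\infty$, and any weak limit is admissible in \eqref{eq:Qhom}. By lower semicontinuity, the right-hand side converges to $\QQ_{\rm hom}(G)$.

\step2{Linearization on a fixed cube} For $U=Q_\ell$ define
\[
\mu^{\rm lin}(G,U):=\inf\Big\{\int_{U\setminus E}\QQ(\nabla u)\dx:\ u\in G\Psi+H^1_0(U;\R^d),\ \sym\nabla u=0\text{ on }E\cap U\Big\}.
\]
Take a competitor $u$ and extend it by $G\Psi$ outside $U$. Almost surely the family of balls is locally finite, no two balls are tangent, and no ball is tangent to $\partial U$ from inside. Each component $D$ of $E$ then has connected interior, so $\nabla u$ is a constant skew-symmetric matrix $S_D$ on $D$. If $D\not\subset U$, a part of $D$ of positive measure lies outside $U$, and hence $S_D=0$.

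For each of the finitely many components $D\subset U$, choose $\zeta_D\in C^\infty_c(U)$ equal to one on $D$ and to zero on $E\setminus D$. Set
\[
y_h(x):=x+hu(x)+\sum_{D\subset U}\zeta_D(x)\big(e^{hS_D}-\Id-hS_D\big)x.
\]
Then $\nabla y_h\in SO(d)$ on $E\cap U$, and $y_h$ is a competitor for $\mu(\Id+hG,U)$. Moreover, $\nabla y_h=\Id+h\nabla u+O(h^2)$ uniformly on $U$. Since $W_0(\Id+H)\le C|H|^2$, dominated convergence yields
\[
\limsup_{h\to0}h^{-2}\mu(\Id+hG,U)\le\mu^{\rm lin}(G,U)\qquad\text{almost surely}.
\]
Both $h^{-2}\mu(\Id+hG,U)$ and $\mu^{\rm lin}(G,U)$ are bounded by $C|G|^2\int_U|\nabla\Psi|^2\dx$. Fatou's lemma and \eqref{eq:inf} therefore give
\begin{equation}\label{eq:up}
\limsup_{h\to0}\frac{\Wh(\Id+hG)}{h^2}\le\frac{\EE\,\mu^{\rm lin}(G,Q_\ell)}{|Q_\ell|}\qquad\text{for all }\ell\in\mathbb N.
\end{equation}

\step3{Large cubes} Let $v$ be a minimizer in \eqref{eq:Qhom}, and let $\eps=1/\ell$. Let $u_\eps$ have gradient $G+v(\tau_{x/\eps}\omega)$ and mean zero on $Q_1$. Almost surely, both $u_\eps$ and $G\Psi_\eps$ converge to $Gx$ in $L^2(Q_1)$ and have bounded gradients in $L^2(Q_1)$.

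We glue them by Corollary~\ref{cor:glue}, applied to the density which equals $\QQ$ outside $E$ and which inside $E$ is zero on skew-symmetric matrices and $+\infty$ otherwise. The corollary does not require coercivity. With Birkhoff's theorem, and letting $n\to\infty$, we get
\[
\limsup_{\ell\to\infty}\frac{\mu^{\rm lin}(G,Q_\ell)}{|Q_\ell|}\le\QQ_{\rm hom}(G)\qquad\text{almost surely}.
\]
These ratios are dominated by ergodic averages of an integrable function, so they are uniformly integrable. The same bound hence holds for their expectations. Together with \eqref{eq:up} and Step 1, this proves the theorem.
\end{proof}

\appendix

\section{Some results from homogenization theory}\label{sec:app}

All integrands below are stationary with respect to an ergodic action.

\begin{theorem}\label{thm:quoted}
\begin{itemize}
\item[(a)] {\rm\cite[Chapter 15]{JKO}} Let $f(\omega,x,\xi)$ be convex in $\xi\in\R^d$ and satisfy \eqref{eq:growth}. Almost surely, $\int_{Q_1}f(\omega,x/\eps,\nabla u)\dx$ $\Gamma$-converges in $L^p$ to the integral functional with density
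\[
\xi\mapsto\inf_{v\in L^p_{\rm pot}}\EE f(\cdot,0,\xi+v).
\]
\item[(b)] {\rm\cite{AK,DM,LM}} Let $\mu(U)\ge0$ be a stationary random function of boxes. Suppose that
\[
\mu(U)\le\sum_i\mu(U_i)+\int_{U\setminus\bigcup_iU_i}g(\tau_x\omega)\dx
\]
for some $0\le g\in L^1(\Xi)$ and all finite, possibly empty, families of disjoint boxes $U_i\subset U$. Then, almost surely, for all cubes $Q$,
\[
\lim_{t\to\infty}\frac{\mu(tQ)}{|tQ|}=\inf_{\ell\in\mathbb N}\frac{\EE\mu(Q_\ell)}{|Q_\ell|}.
\]
\item[(c)] {\rm\cite{GN}} Let $V(\omega,x,F)$ be frame indifferent and satisfy \eqref{eq:W0} with uniform constants. Suppose that $V(\omega,x,\Id+G)=\QQ_V(\omega,x,G)+o(|G|^2)$ uniformly, where $\QQ_V$ is quadratic in $G$. Then the homogenized density satisfies
\[
\lim_{h\to0}h^{-2}V_{\rm hom}(\Id+hG)=\inf_{v\in L^2_{\rm pot}}\EE\,\QQ_V(\cdot,0,G+v).
\]
\end{itemize}
\end{theorem}

The cited theorems give (b) along integer dilations of each cube with integer vertices. The version for all cubes and real $t$ follows by approximating from inside and outside, using the assumed inequality and Birkhoff's theorem for $g$.

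\end{document}
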